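# The Complexity of Stateful Network Verification over Arbitrary Finite Data Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** A middlebox stores its state in table entries of some finite data type, such as a bit, a saturating counter, a round-robin pointer or a connection automaton. For networks with unordered channels, Alpernas et al. showed that three ways of using bits lead to three complexities of safety verification: PTIME, coNP and EXPSPACE.

This work treats all finite data types. Two decidable algebraic conditions divide them into three classes. In the first, safety is in PTIME. In the second, it is coNP-hard and in PSPACE. In the third, it is EXPSPACE-complete. If tests can be negated and the operations generate only solvable groups, the second class is exactly coNP-complete, so the three known complexities are the only ones. Without negation this fails: we give a type with ten values for which safety is PSPACE-complete.

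## 1 Introduction

Firewalls, caches, rate limiters and load balancers forward packets according to what they have seen before. The cost of verifying a network of such *middleboxes* depends on what they can do with their memory.

Alpernas et al. [1] studied middleboxes whose state is a set of finite relations, that is, a table of bits. Over unordered channels, safety is in PTIME for their *increasing* middleboxes, which insert tuples and test membership. It is coNP-complete for *progressing* middleboxes, which may also test non-membership. It is EXPSPACE-complete when tuples may also be removed.

These results concern three particular data types. They do not say where the complexity changes, or whether other complexities occur. In particular, the only bound they give for a middlebox with a nontrivial cycle of states is EXPSPACE.

**The Verification Problem.** We fix an arbitrary finite data type $T$, given by a set of values and a set of partial operations. A middlebox has cells of type $T$, and processes a packet by atomically applying operations to them. The problem $\mathrm{Safety}(T)$ asks whether a network of such middleboxes avoids abort under the unordered semantics of [1]. We study its complexity as a function of $T$.

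### 1.1 What Makes a Data Type Hard

We show that two capabilities determine the two main boundaries.

The first is an *irrevocable step*, an action whose damage cannot be undone by repeating it. Such a step lets a network commit to a choice, and makes safety coNP-hard. We call types without one *restoring*. For these types a fixed-point computation decides safety.

The second is a *lock*, a finite group of cells that can certify that two actions strictly alternated. The certificate may come only at the end of the run. A lock turns pending packets into a counter, and makes safety EXPSPACE-hard. In a type without a lock, a skipped step can always be made up for later. We call such types *forgiving*. For these types a violation never needs more than exponentially many packets in flight.

### 1.2 Complexity of Safety

| Data type | Complexity of safety |
|---|---|
| restoring | PTIME |
| forgiving, not restoring | coNP-hard and in PSPACE |
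| forgiving, not restoring, solvable, with negation | coNP-complete |
| not forgiving | EXPSPACE-complete |

Thus safety is in PSPACE exactly for the forgiving types. Unless P = NP, it is in PTIME exactly for the restoring types.

**Size Assumption.** We measure a middlebox by its explicit state space. Only the PTIME bound depends on this choice. The other upper bounds also hold when a middlebox is measured by its number of cells and rules. The lower bounds use a constant number of cells per middlebox.

### 1.3 Main Results and Outline

Section 2 gives the model and Section 3 defines the classes. Sections 4 and 5 prove the lower and upper bounds. Together they give the following results.

- Every finite data type falls in one of three effectively recognizable cases: PTIME, coNP-hard and in PSPACE, or EXPSPACE-complete (Theorem 1).
- For solvable types with negation there is an exact trichotomy: PTIME, coNP-complete or EXPSPACE-complete (Theorem 2). The coNP case includes types that are not progressing.
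- There is a solvable type without negation for which safety is PSPACE-complete (Theorem 3).

We do not determine the exact complexity of every type in the middle case. Section 6 discusses what remains, along with related work.

## 2 A Formal Model for Networks over a Data Type

### 2.1 Data Types

A *data type* $T$ consists of a finite set $Q$ of *values* and a finite set of partial functions on $Q$, called *operations*. An *action* is a composition of zero or more operations, applied from left to right. The actions form a finite monoid $M$.

We write $q\cdot u$ for the result of applying $u$ to $q$. It equals $\bot$ when undefined, and $\bot\cdot u=\bot$. We fix an integer $\omega\ge1$ such that $u^\omega$ is idempotent for all $u\in M$.

For $q,q'\in Q\cup\{\bot\}$, write $q\le q'$ if every action defined at $q$ is defined at $q'$. For actions, write $u\le v$ if $q\cdot u\le q\cdot v$ for all $q$. These preorders are compatible with composition: $q\le q'$ implies $q\cdot u\le q'\cdot u$, and $u\le v$ implies $xuy\le xvy$.

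All notation extends coordinatewise to tuples. A tuple is *defined* if none of its coordinates is $\bot$. Several types can be used together by taking their disjoint union.

### 2.2 Middleboxes and Safety

As in [1], a network is a finite graph of hosts and middleboxes with an explicitly given finite set of packets. Each directed channel holds an unbounded multiset of packets. A host may send any of its permitted packets at any time. We call a pair of a channel and a packet a *message*.

A *middlebox over $T$* has $k\ge0$ cells, an initial tuple in $Q^k$, and a list of *rules* $(\mu,u,o)$. Here $\mu$ is an incoming message, $u\in M^k$, and $o$ is either a set of outgoing messages or **abort**.

A rule is *enabled* if $u$ is defined at the current tuple. On reading $\mu$, the middlebox chooses an enabled rule for $\mu$, applies $u$, and emits $o$. If no rule is enabled, it drops the packet. A middlebox without cells is a stateless switch.

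$\mathrm{Safety}(T)$ asks whether no run of a given network aborts. The input size includes $|Q|^k$ for each middlebox with $k$ cells.

### 2.3 Scenarios

Let $K$ be the total number of cells; we may assume $K\ge1$. The *effect* of a rule is its action, extended by identities to an element of $M^K$. The effect of a sequence of rules is the product of their effects.

A *scenario* is a sequence of occurrences of rules, called *events*, together with a partial parent function, such that:

- **(S1)** Each event either has no parent and reads a message that a host may send, or reads a message emitted by its parent, which is an earlier event. Distinct children of an event read distinct messages.
- **(S2)** The effect of the sequence is defined at the initial tuple.

A scenario is *violating* if its last event aborts. A *leaf* is a childless event other than the last event.

A network is unsafe if and only if it has a violating scenario. To obtain a scenario from a run, record the rules fired and the origin of each packet read. To obtain a run from a scenario, let hosts send packets when they are needed. Unread packets obstruct nothing, because channels are unordered.

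## 3 Classification of Data Types

Actions $a,b$ form an *inverse pair* if $aba=a$ and $bab=b$. Then $ab$ is idempotent, and $(b,a)$ is also an inverse pair. For a word $w$ over $\{A,B\}$, let $w(a,b)$ be the action obtained by substituting $a$ for $A$ and $b$ for $B$.

**Restoring Type.** $T$ is *restoring* if $q\le q\cdot u^\omega$ whenever $q\cdot u\ne\bot$.

**Stable Type.** $T$ is *stable* if $b=b^{\omega+1}$ for every inverse pair $(a,b)$. Equivalently, every regular element of $M$ lies in a subgroup. This is the class **DS** of semigroup theory [3].

**Forgiving Type.** $T$ is *forgiving* if there is a word $s$ over $\{A,B\}$ such that
$$b\le b^2\,s(a,b)\quad\text{for every inverse pair }(a,b).\tag{1}$$
Otherwise $T$ is *locking*.

**Solvable Type.** $T$ is *solvable* if every subgroup of $M$ is solvable. The identity of a subgroup may be any idempotent.

All these properties are decidable. For (1), observe that the functions $(a,b)\mapsto s(a,b)$ form a finite monoid with two generators, which can be enumerated.

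**Lemma 1.** *Restoring types and stable types are forgiving.*

*Proof.* Take $s=B^{\omega-1}$, so that (1) reads $b\le b^{\omega+1}$. This holds for a stable type. For a restoring type, either $q\cdot b=\bot$, or $q\le q\cdot b^\omega$ and hence $q\cdot b\le q\cdot b^{\omega+1}$. ∎

Call a word $w$ *harmless* if $ab\le ab\,w(a,b)\,ab$ for every inverse pair. Every word in $(AB)^*$ is harmless.

**Lemma 2.** *If some word outside $(AB)^*$ is harmless, then $T$ is forgiving.*

*Proof.* Let $w$ be such a word. Then $wAB$ is harmless, and it is not a prefix of $ABAB\cdots$. So it has the form $(AB)^jBy$ or $(AB)^jAAy$.

In the first case, $ab\le ab\,b\,y(a,b)\,ab$. Multiplying on the left by $b$ gives $b\le b^2\,y(a,b)\,ab$.

In the second case, $ab\le a^2\,y(a,b)\,ab$. Multiplying on the right by $a$ gives $a\le a^2\,y(a,b)\,a$. Applying this to the inverse pair $(b,a)$ gives $b\le b^2\,y(b,a)\,b$. ∎

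### 3.1 Types with Negation

A *test* is the identity function restricted to a subset of $Q$. A type *has negation* if every operation is a total function or a test, and the complement of each test is also an operation.

Identifying values with $q\le q'\le q$ gives the *reduced* type. It enables the same sequences of operations as $T$, so it has the same safety problem.

**Lemma 3.** *If $T$ has negation and is forgiving, then its reduced type is stable. If $T$ is solvable, so is its reduced type.*

*Proof.* The monoid of the reduced type is a quotient of $M$. Its subgroups are therefore quotients of subgroups of $M$, which proves the second claim.

If $a,b\in M$ map to an inverse pair in the quotient, then $(ab)^\omega a$ and $b(ab)^{2\omega-1}$ form an inverse pair in $M$ with the same images. So the reduced type is forgiving. It also has negation. We may thus assume that $T$ is reduced.

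Let $q\le q'$ be values. Suppose some sequence of operations is defined at $q'$ but not at $q$. The first operation to fail from $q$ is a test. Cutting the sequence there and complementing that test gives an action defined at $q$ but not at $q'$, a contradiction. Hence $q'\le q$, and so $q=q'$.

By (1), the action $b^2s(a,b)$ therefore agrees with $b$ wherever $b$ is defined. It is undefined elsewhere, so $b=b^2s(a,b)$. Iterating gives $b=b^{\omega+1}s(a,b)^\omega$. Multiplying on the left by $b^\omega$ leaves the right side unchanged, so $b^{\omega+1}=b$. ∎

### 3.2 Examples

**Firewall Entry.** A bit with the operations *insert* and *member* is restoring, since every operation moves upward in the order $0\le1$.

**Learning Switch and Rate Limiter.** Suppose no sequence of operations leaves a value and later returns to it. Let $(a,b)$ be an inverse pair and $q'=q\cdot b\neq\bot$. Then $q'\cdot ab=q'$, which forces $q'\cdot a=q'\cdot b=q'$. So $b^2=b$, and the type is stable with trivial subgroups. This covers the progressing bits of [1] and saturating counters.

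**Sealed Statistics.** Consider a last-value register together with a modular sum to which the register can be added. An operation *seal* freezes both, and no test separates two unsealed values. This type has cycles. However, any sequence of writes and additions permutes its own image by shifting the sum. It follows that the type is stable and its subgroups are abelian.

**Removable Entry.** With *remove* available, $a=\textit{insert}$ and $b=\textit{member}\cdot\textit{remove}$ form an inverse pair. Since $b^2$ is nowhere defined, the type is locking, even without a non-membership test.

**Round-Robin Pointer.** A counter modulo $k\ge2$ with increment and a zero test has the partial actions $0\mapsto1$ and $1\mapsto0$. It is locking for the same reason.

## 4 Lower Bounds on the Complexity of Safety

We describe networks by *routines*. A routine is a finite nondeterministic flowchart whose steps apply an action at one middlebox, emit an extra packet, or abort. It is implemented by a packet that stores its flowchart location in its tag and travels between a stateless switch and the middleboxes.

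A copy of the routine dies if it attempts an undefined action. The host can start arbitrarily many copies, and each reduction must account for this.

### 4.1 Safety over Non-Restoring Types is coNP-hard

**Lemma 4.** *If $T$ is not restoring, then $\mathrm{Safety}(T)$ is coNP-hard.*

*Proof.* We first find a value $q$ and actions $u,t$, both defined at $q$, such that
$$q\cdot u^jt=\bot\quad\text{for all }j\ge1.\tag{2}$$
Choose $q_0,v$ with $q_0\cdot v\ne\bot$ and $q_0\not\le q_0\cdot v^\omega$.

- If $q_0\cdot v^\omega\ne\bot$, take $q=q_0$, $u=v^\omega$, and any $t$ defined at $q$ but not at $q\cdot u$.
- Otherwise let $i\ge1$ be largest with $q_0\cdot v^i\ne\bot$. Take $q=q_0\cdot v^{i-1}$ and $u=t=v$.

Given a CNF formula, create a one-cell middlebox with initial value $q$ for each occurrence of a literal. In its first stage, the routine chooses a truth value for each variable and applies $u$ to every occurrence made false. In its second stage, it chooses an occurrence in each clause and applies $t$ to it. Then it aborts.

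A satisfying assignment gives an aborting run. Conversely, take an aborting run and consider the first copy to finish the first stage. At that moment no second-stage step has occurred. By (2), no second-stage step can ever succeed at an occurrence that this copy made false. Some second-stage step succeeds in every clause, so the assignment of this copy satisfies the formula. ∎

### 4.2 Safety over Locking Types is EXPSPACE-hard

**Lemma 5.** *If $T$ is locking, there are $k$, a tuple $\bar q\in Q^k$ and $\alpha,\beta,\gamma\in M^k$ such that, for every word $w$ over $\{A,B\}$,*
$$\bar q\cdot w(\alpha,\beta)\,\gamma\text{ is defined}\iff w\in(AB)^*.$$

*Proof.* Use one cell for each quadruple $(a,b,q,t)$ in which $(a,b)$ is an inverse pair and $q\cdot abt\ne\bot$. Its initial value is $q\cdot ab$. On this cell, $\alpha,\beta,\gamma$ act as $a,b,abt$, respectively. The displayed tuple is defined exactly when $w$ is harmless. By Lemma 2, this happens exactly when $w\in(AB)^*$. ∎

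We call a middlebox with these cells a *lock*.

**Lemma 6.** *If $T$ is locking, then $\mathrm{Safety}(T)$ is EXPSPACE-hard.*

*Proof.* Consider a vector addition system with states whose $d$ counters start at zero, and whose transitions each increment or decrement one counter. Deciding whether it can reach a target state with all counters staying nonnegative is EXPSPACE-hard [11].

Use locks $L_0,\dots,L_d$. A *token* for $L_i$ is a packet that applies $\alpha$ at $L_i$ and produces no output. The routine proceeds as follows.

1. Apply $\alpha$ at $L_0$.
2. Follow a path from the initial state to the target. To increment counter $i$, emit a token for $L_i$. To decrement it, apply $\beta$ at $L_i$.
3. Apply the single action $\beta\gamma$ at $L_0$.
4. Apply $\gamma$ at each of $L_1,\dots,L_d$, and abort.

Given a valid path, run one copy and deliver one token immediately before each decrement. Every lock sees a word in $(AB)^*$, so the network aborts.

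Conversely, take an aborting run, and consider the first execution of step 3. Up to that moment, $L_0$ has seen $A^j$ for some $j$. Lemma 5 gives $A^jB\in(AB)^*$, so $j=1$. Thus exactly one copy has passed step 1, and it has followed a path to the target.

Step 4 has not yet begun, but each $L_i$ with $i\ge1$ eventually executes $\gamma$. Its history before its first $\gamma$ lies in $(AB)^*$. So at every earlier moment, the number of decrements of counter $i$ is at most the number of tokens delivered to $L_i$. That number is at most the number of increments. Hence the path is valid. ∎

### 4.3 Safety over a Forgiving Type Can Be PSPACE-hard

The type $T_*$ has ten values: the triples $(h,\pi,f)\in\{0,1\}^3$, a value $\top$, and a value *done*. We call $(h,\pi)$ the *position* and $f$ the *flag*. On triples, the operations are:

- *flip* sends $(h,\pi,f)$ to $(h,1-\pi,f)$;
- *mid* sends $(h,\pi,f)$ to $(1-h,\pi,f\vee h\vee\pi)$;
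- *end* sends $(1,0,f)$ to $(0,0,f)$, and every other triple to $\top$;
- *check* sends triples with flag $0$ to *done*, and is undefined on the others.

The first three operations fix $\top$, and *check* sends $\top$ to *done*. No operation is defined at *done*.

**Lemma 7.** *$T_*$ is forgiving and solvable.*

*Proof.* By Lemma 2, for the first claim it suffices to show that $AABB$ is harmless. Let $(a,b)$ be an inverse pair, and let $q$ be a value with $q\cdot ab=q$. Fix sequences of operations for $a$ and $b$. We show that $q\le q\cdot aabb$. Applying $ab$ to both sides then gives the claim.

If $q\cdot a=q$, then $q\cdot b=q$ and we are done. Otherwise $q$ and $q\cdot a$ are triples with the same flag and different positions, and neither sequence contains *check*. Every triple is below $\top$, so it suffices to show $q\cdot aabb\in\{q,\top\}$.

A sequence without *end* translates positions in $\mathbb Z_2^2$. A sequence with *end* sends all positions but at most one to $\top$. There are three cases.

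- If $a$ contains *end*, only the position of $q$ survives $a$. So $q\cdot aa=\top$.
- If only $b$ contains *end*, only the position of $q\cdot a$ survives $b$. Since $q\cdot aa$ has the position of $q$, we get $q\cdot aab=\top$.
- If neither contains *end*, then $aabb$ preserves the position. A flag equal to $1$ stays $1$. If the flag is $0$, then $ab$ contains no *mid*: returning to $q$ requires an even number of them, and two of them would raise the flag. In both cases $q\cdot aabb=q$.

For solvability, a subgroup acts faithfully by permutations on the image of its identity. Each nontrivial orbit consists of triples with the same flag, so it has at most four points. The subgroup therefore embeds in a power of $S_4$. ∎

One cell of $T_*$ cannot enforce a parity condition on each of many blocks of its input, because it can escape to $\top$. We let cells that watch long blocks prevent the escape of cells that watch shorter ones.

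Consider words over *data letters* $d_1,\dots,d_n$ and *ticks* $\tau_1,\dots,\tau_n$, followed by one final tick $\tau_0$. Cutting after every tick of index at most $t$ gives the *$t$-blocks*. A word is *correct* if:

- for $1\le t\le n$, every $(t-1)$-block contains exactly one $\tau_t$; and
- every $n$-block contains each data letter an even number of times.

The first condition describes exactly one sequence of ticks, which has length $2^n$.

**Lemma 8.** *There are $O(n^2)$ cells of type $T_*$, with a fixed action for each cell and letter, such that after reading a word, check is defined at every cell if and only if the word is correct.*

*Proof.* A set $X$ of letters is *even at level $t$* if every $t$-block contains an even number of letters from $X$. We define a cell $[X,t]$ with initial value $(0,0,0)$. Each letter first applies *flip* if it belongs to $X$. It then applies *mid* if it is $\tau_t$, or *end* if it is a tick of smaller index. The cell *passes* if *check* is defined at its final value.

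The cell $[X,0]$ passes exactly when $X$ is even at level $0$. For $t\ge1$ we have two facts.

(a) If every $(t-1)$-block contains exactly one $\tau_t$, and $X$ is even at level $t$, then $[X,t]$ passes. Indeed, every *mid* is applied at position $(0,0)$.

(b) Suppose every $(t-1)$-block contains an odd number of ticks $\tau_t$, and $X$ is even at level $t-1$. Then every *end* is applied at position $(1,0)$, so the cell never reaches $\top$. If it passes, every *mid* was applied at $(0,0)$. In that case every $(t-1)$-block contains exactly one $\tau_t$, and $X$ is even at level $t$.

Let $X_j=\{\tau_0,\dots,\tau_j\}$. A $(j-1)$-block has exactly one tick of index below $j$. So $X_j$ is even at level $j-1$ exactly when every such block contains an odd number of ticks $\tau_j$.

Use the cells $[\{d_i\},t]$ for $1\le i\le n$ and $0\le t\le n$, and the cells $[X_j,t]$ for $0\le t<j\le n$. Evenness at a level implies evenness at all smaller levels. So by (a), all cells pass on a correct word.

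Conversely, suppose all cells pass. We show by induction on $t$ that $X$ is even at level $t$ for every cell $[X,t]$. This holds for $t=0$. For $t\ge1$, the induction hypothesis for $[X_t,t-1]$ gives the first assumption of (b), and that for $[X,t-1]$ gives the second. So (b) completes the induction and also gives the condition on ticks. The cells $[\{d_i\},n]$ give the condition on data letters. ∎

We call this collection of cells a *tester*. Each cell is placed in its own middlebox.

**Lemma 9.** *$\mathrm{Safety}(T_*)$ is PSPACE-hard.*

*Proof.* Take a deterministic polynomial-space Turing machine and an input. Encode configurations by $n$ bits, with a unique accepting configuration that is its own successor. With the usual encoding, a nondeterministic flowchart of polynomial size can generate exactly the pairs $(U,V)$ of a configuration and its successor, bit by bit in parallel. To *write* a configuration to a tester, send $d_i$ for each bit $i$ equal to $1$.

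The routine begins by applying *check* to a fresh cell, so only one copy proceeds. It uses two testers, and writes the initial configuration to the first. It then repeats the following steps.

1. Generate a pair $(U,V)$, writing $U$ to the first tester and $V$ to the second. Send a tick to the first.
2. Generate a pair $(U,V)$, writing $U$ to the second tester and $V$ to the first. Send a tick to the second.

The routine guesses the indices of the ticks and which iteration is the last. It uses $\tau_0$ exactly in that iteration. The very last $V$ is not written, and is required to be accepting. Finally, the routine applies *check* to all cells of both testers and aborts.

Each $n$-block of either tester contains two configurations: the result of one step, or the initial configuration, and the source of the next step. All data letters occur an even number of times exactly when these two configurations are equal. By Lemma 8, the network can abort exactly when the machine is in its accepting configuration after $2^{n+1}$ steps. This holds exactly when it accepts. ∎

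## 5 Upper Bounds on the Complexity of Safety

### 5.1 Safety over Restoring Types is in PTIME

**Lemma 10.** *If $T$ is restoring, then $\mathrm{Safety}(T)$ is in PTIME.*

*Proof.* For a set $\Pi$ of messages, a *local $\Pi$-sequence* is a sequence of rules of one middlebox that read messages in $\Pi$, and whose effect is defined at the initial tuple.

Start with the messages that hosts may send. Repeatedly add to $\Pi$ all outputs of local $\Pi$-sequences, until nothing changes. Report a violation if some local $\Pi$-sequence contains an aborting rule. Each round is a graph search in the state space of each middlebox, so the algorithm takes polynomial time.

By induction along any scenario, every message read belongs to the final set $\Pi$. So every violation is reported.

For the converse, call a scenario *neutral* if its final tuple is at least its initial tuple. Since $T$ is restoring, $\omega$ consecutive copies of any scenario form a neutral scenario. By monotonicity, a concatenation of neutral scenarios is a neutral scenario.

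We show by induction on the rounds that each message added to $\Pi$ is an unread output of some scenario. Take a local $\Pi$-sequence. For each of its steps whose input does not come from a host, choose a neutral scenario that leaves this input unread. Concatenate these scenarios. All inputs are now available and the tuple is at least the initial one, so the local sequence can be appended. It leaves its own outputs unread, and if it contains an aborting rule, the network is unsafe. ∎

### 5.2 Safety over Stable Solvable Types is in coNP

Deleting an event can change every later value of a cell. We show that, among sufficiently many possible deletions, some nonempty set has no net effect on any cell.

In this subsection, *stable* and *solvable* refer to finite monoids. Both properties pass to quotients [3]. For an idempotent $e$, let $G_e$ be the maximal subgroup with identity $e$. We use four standard facts.

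- **(F1)** In a stable monoid, $\{u: e\in MuM\}$ is a submonoid for each idempotent $e$ [3, Section 8.1]. Its indicator function $\chi_e$ is therefore a one-dimensional representation.
- **(F2)** Every simple right $\mathbb F_pM$-module $V$ has an *apex*: an idempotent $f$ such that $Vu\ne0$ exactly when $f\in MuM$. The map $V\mapsto Vf$ is a bijection, up to isomorphism, between simple modules with apex $f$ and simple $\mathbb F_pG_f$-modules. This is the Clifford–Munn–Ponizovskiĭ theorem [14, Chapter 5].
- **(F3)** The radical $J$ of $\mathbb F_pM$ consists of the elements that annihilate all simple modules. It is a nilpotent ideal, so $J^{|M|}=0$. Also, a normal $p$-subgroup of a finite group $G$ acts trivially on every simple $\mathbb F_pG$-module.
- **(F4)** If polynomials over $\mathbb F_p$ vanish at the origin and their degrees sum to less than the number of variables, then they have another common zero [7].

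**Lemma 11.** *Let $M$ be stable and solvable. Either $M$ is commutative and all its elements are idempotent, or there are a prime $p$ and distinct $u,v\in M$ with $u-v$ in the radical of $\mathbb F_pM$.*

*Proof.* By (F1) and (F2), if $G_f$ is trivial, then $\chi_f$ is the only simple module with apex $f$.

Suppose all subgroups are trivial. Then $uv-vu$ and $u^2-u$ annihilate all simple modules, for all $u,v$ and any $p$. The claim follows.

Otherwise choose an idempotent $e$ with $G_e$ nontrivial and $MeM$ minimal under inclusion. Since $G_e$ is solvable, it has a nontrivial normal $p$-subgroup for some $p$. Choose $g\ne e$ in that subgroup, and note that $MgM=MeM$. Let $V$ be a simple module with apex $f$.

- If $f\notin MeM$, then $g$ and $e$ both act as zero.
- If $MfM\subsetneq MeM$, then $G_f$ is trivial. So $V=\chi_f$, and both act as the identity.
- If $MfM=MeM$, then $e$ is also an apex. By (F2) and (F3), $g$ acts trivially on $Ve$. Since $g=eg$, it acts on $V$ as $e$ does.

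Hence $g-e$ lies in the radical. ∎

**Lemma 12.** *For every stable solvable monoid $M$ there is a polynomial $P$ with the following property. Let $v_0x_1v_1\cdots x_mv_m$ be a word over $M^K$ with $m\ge P(K)$, and let $y_j$ be a subsequence of the factor $x_j$ for each $j$. Then replacing $x_j$ by $y_j$ for some nonempty set of indices leaves the product unchanged.*

*Proof.* We use induction on $|M|$.

Suppose $M$ is commutative and idempotent. In each coordinate, the product depends only on the set of elements that occur. For each coordinate and each element occurring there in some $x_j$, mark one such $j$. Any unmarked factor can be replaced, so $P(K)=K|M|+1$ suffices.

Otherwise take $p$ from Lemma 11, and let $J$ be the radical. The relation $u-v\in J$ is a congruence on $M$, and its quotient $M'$ is smaller than $M$. Let $P'$ be the polynomial for $M'$, and put
$$N=K|M|^2(p-1)+1,\qquad P(K)=N\,P'(K).$$

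Cut the word into $N$ consecutive windows, each containing at least $P'(K)$ whole factors $x_j$. In each window, choose a nonempty set of replacements that preserves its product in $(M')^K$. Let $X_i,Y_i\in M^K$ be the products of window $i$ before and after these replacements. Every coordinate of $Y_i-X_i$ lies in $J$.

In the algebra $(\mathbb F_pM)^K$, consider the following expression in scalar variables $z_1,\dots,z_N$, with products taken in order:
$$F(z)=\prod_{i=1}^N\bigl(X_i+z_i^{p-1}(Y_i-X_i)\bigr)-\prod_{i=1}^NX_i .$$
Since $J^{|M|}=0$, every term of the expansion with at least $|M|$ differences vanishes. So the $K|M|$ coefficients of $F$ are polynomials over $\mathbb F_p$, each of degree less than $|M|(p-1)$. They vanish at the origin, and their degrees sum to less than $N$.

By (F4), $F(z)=0$ for some $z\ne0$. The $i$-th factor of the first product is $Y_i$ if $z_i\ne0$, and $X_i$ otherwise. So making the replacements in the windows with $z_i\ne0$ preserves the product. ∎

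**Lemma 13.** *If $T$ is stable and solvable, then $\mathrm{Safety}(T)$ is in coNP.*

*Proof.* Take a shortest violating scenario. Let $P=P(K)$, and let $D$ be the number of distinct messages.

Deleting leaves preserves (S1). If there were $P$ leaves, Lemma 12 would delete some of them while preserving the effect, and hence (S2). So there are at most $P$ childless events, and fewer than $P$ events with two or more children.

Suppose a path in the parent forest has $2P(D+1)$ events. Cut it into $2P$ stretches of $D+1$ events. At least $P$ stretches contain no event with two or more children.

In each such stretch, two events read the same message. Call the earlier one $\varepsilon$ and the later one $\varepsilon'$. We may delete the path from $\varepsilon$ up to, but not including, $\varepsilon'$, and let $\varepsilon'$ take the input of $\varepsilon$. Any set of these shortcuts preserves (S1) and keeps the last event. The stretches occupy disjoint intervals of the scenario, so Lemma 12 gives a nonempty set of shortcuts that also preserves the effect. This contradicts minimality.

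Hence the scenario has fewer than $2P^2(D+1)$ events. It can be guessed and checked in polynomial time. ∎

### 5.3 Safety over Forgiving Types is in PSPACE

For forgiving types we both delete leaves and delay them. We first need a periodic portion of the scenario. The next lemma is a form of Jecker's Ramsey bound [10].

**Lemma 14.** *Let $\ell\ge1$, $R=(\ell+1)|M|^{3K}+1$ and $N=K(|Q|+1)$. Every word of length $R^N$ over $M^K$ has $\ell$ consecutive nonempty factors with the same idempotent product.*

*Proof.* View elements of $M^K$ as total functions on $K$ disjoint copies of $Q\cup\{\bot\}$. Their ranks lie between $1$ and $N$.

Cut the word into $R$ equal blocks. If some block has larger rank than the whole word, continue inside that block. This happens at most $N-1$ times. We obtain $R$ consecutive nonempty blocks, each with the same rank as their total product. Every product of consecutive blocks then has the kernel of its first block and the image of its last.

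Colour each inner boundary by three products: $g$ of the preceding block, $h$ of the following block, and $v$ of all preceding blocks. Some $\ell+1$ boundaries have the same colour $(g,h,v)$.

Let $y$ be the product between two successive boundaries among these. It has the kernel of $h$ and the image of $g$, and $vy=v$. Since $v$ also has the image of $g$, the function $y$ fixes its own image pointwise. So $y$ is idempotent, and it is determined by this kernel and image. ∎

**Lemma 15.** *If $T$ is forgiving, then in a shortest violating scenario each rule occurs at no more than $2^{O(K^2)}$ leaves.*

*Proof.* Let $s$ satisfy (1), and put
$$W=A\,B^{(|s|+1)\omega+1}\,s^\omega .$$
Iterating (1) gives $b\le b^{\omega+1}s(a,b)^\omega$. Since $b^\omega$ is idempotent,
$$ab\le W(a,b)\quad\text{for every inverse pair.}\tag{3}$$

In each prefix of $W$, the number of $A$'s exceeds the number of $B$'s by at most one. In all of $W$, there are fewer $A$'s than $B$'s. Substitute $XCX$ for $A$ and $CXC$ for $B$, and call the result $w$. The same two statements then hold for $X$ and $C$ in $w$. Let $r$ be the number of $C$'s in $w$. It depends only on $T$.

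Fix a rule $\rho$ with effect $x$. Let $\ell=2(r+1)|M|^K$, take $R,N$ from Lemma 14, and suppose $\rho$ occurs at more than $R^N=2^{O(K^2)}$ leaves. Cut the scenario just before each of these leaves, and apply Lemma 14 to the pieces between successive cuts. We obtain consecutive segments $S_1,\dots,S_\ell$, each starting with a $\rho$-leaf and each having the same idempotent effect $e$.

Let $c_i$ be the effect of $S_i$ without its first event. Choose even indices $i_0<\dots<i_r$ for which $c_i$ has the same value $c'$. The portion from the start of $S_{i_0}$ up to the start of $S_{i_r}$ has the form
$$X_1C_1\,X_2C_2\cdots X_rC_r .$$
Each $X_j$ is a $\rho$-leaf. Since the chosen indices differ by at least two, each $C_j$ has effect $c=c'e$. Moreover $xc=e$. The portion is preceded by a segment of effect $e$, so the tuple $\bar q$ at its start satisfies $\bar q\cdot e=\bar q$.

Rearrange this portion according to $w$. Put $C_j$ at the $j$-th occurrence of $C$, put $X_j$ at the $j$-th occurrence of $X$, and delete the remaining $X_j$. At least one event is deleted.

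The segments $C_j$ keep their order, and no $X_j$ has a child. By the prefix property of $w$, each retained $X_j$ still follows $C_1,\dots,C_{j-1}$, and hence follows its parent. So (S1) holds.

Put $a=xcx$ and $b=cxc$. Since $xc=e$ is idempotent, these form an inverse pair in each coordinate, and $ab=e$. The new portion has effect $W(a,b)$, and (3) gives
$$\bar q=\bar q\cdot e\le\bar q\cdot W(a,b).$$
The old portion ended at $\bar q$, so the rest of the scenario remains defined. Thus (S2) holds, contradicting minimality. ∎

**Lemma 16.** *If $T$ is forgiving, then $\mathrm{Safety}(T)$ is in PSPACE.*

*Proof.* At any point of a shortest violating scenario, consider the messages that have been emitted by events and will be read later. Their readers are roots of disjoint subtrees, each containing a childless event. By Lemma 15, there are at most exponentially many such messages.

A nondeterministic algorithm guesses the events one at a time, and also guesses which outputs to keep. It stores the values of the cells and, in binary, the number of kept copies of each message. Polynomial space suffices, and Savitch's theorem completes the proof. ∎

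### 5.4 Safety over Arbitrary Types is in EXPSPACE

As in [1], a network translates into a Petri net of polynomial size. Use one place for each message, one for each pair of a cell and a value, one for abort, and one for mutual exclusion. A rule takes its input and the exclusion token, updates its cells one at a time through intermediate places, and then releases its outputs and the token. Hosts become transitions without inputs. The network is unsafe exactly when the abort place can be covered, which is decidable in EXPSPACE [12].

We can now collect the results.

**Theorem 1.** *Every finite data type $T$ satisfies exactly one of the following, and it is decidable which.*

1. *$T$ is restoring, and $\mathrm{Safety}(T)$ is in PTIME.*
2. *$T$ is forgiving but not restoring, and $\mathrm{Safety}(T)$ is coNP-hard and in PSPACE.*
3. *$T$ is locking, and $\mathrm{Safety}(T)$ is EXPSPACE-complete.*

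*Proof.* The cases partition the types by Lemma 1. The first is Lemma 10. The second follows from Lemmas 4 and 16. The third follows from Lemma 6 and the translation above. ∎

**Theorem 2.** *If $T$ is solvable and has negation, then in the three cases of Theorem 1, $\mathrm{Safety}(T)$ is respectively in PTIME, coNP-complete, and EXPSPACE-complete.*

*Proof.* In the second case, the reduced type is stable and solvable by Lemma 3. Apply Lemma 13 to it. ∎

**Theorem 3.** *There is a solvable type with ten values whose safety problem is PSPACE-complete.*

*Proof.* Take $T_*$, and apply Lemmas 7, 9 and 16. ∎

## 6 Conclusion and Related Work

For every finite data type, we have determined whether network safety is polynomial or coNP-hard, and whether it is in PSPACE or EXPSPACE-complete. Cycles in the state space do not by themselves cause EXPSPACE-hardness. That happens exactly when the cells can certify alternation.

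### 6.1 Related Work

**Stateful Networks.** The network model and the three motivating classes are due to Alpernas et al. [1]. Lemma 10 adapts their fixed-point algorithm. Lemma 6 keeps their representation of counters by pending packets, but cannot assume a finite-state controller. Their PTIME bound holds for the symbolic representation of increasing middleboxes. Ours covers more types, in the explicit representation. A subsequent paper [2] obtains efficient analyses by abstracting the semantics further.

**Asynchronous Programs.** Safety of finite-state programs with an unordered task buffer is EXPSPACE-complete [9, 13]. Those results allow unrestricted access to the shared state. Theorem 1 identifies the forms of access that are responsible for the lower bound.

**Algebraic Automata Theory.** Cano Gómez and Pin [6] showed that there is a largest positive variety of languages not containing $(ab)^*$, and described it by an inequality on mutually inverse elements. The definition of forgiving types and Lemmas 2 and 5 adapt their idea. The congruence in Lemma 12 is the radical congruence studied by Almeida, Margolis, Steinberg and Volkov [4]. The use of Chevalley's theorem to find zero-sum subsequences is classical.

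**Intersection and Membership Problems.** A single packet visiting many cells is closely related to the intersection problem for finite monoids and to subpower membership [5]. Fleischer and Kufleitner [8] proved that the intersection problem is PSPACE-complete for varieties not contained in **DS**, and is in NP for the smaller variety **DO**. Lemma 12 gives witnesses of polynomial length for every fixed solvable monoid in **DS**.

### 6.2 Future Work

**Nonsolvable Types.** We do not know whether solvability can be dropped from Theorem 2. For a fixed group $G$, Lemma 12 amounts to the statement that every sequence in $G^n$ of some polynomial length has a nonempty subsequence whose ordered product is $1$. We have not proved this for $G=A_5$.

**Types without Negation.** Both ends of the range in the second case of Theorem 1 are attained. It remains to find which forgiving types are in coNP, and whether other complexities occur between coNP and PSPACE.

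**Ordered Channels.** Our upper bounds rely on delaying packets and leaving them unread. A classification of all data types under the FIFO semantics would need different arguments.
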